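\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Tin}{\mathbf{T}_{\mathsf{in}}}
\newcommand{\Tout}{\mathbf{T}_{\mathsf{out}}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Undecidable inequalities and uncomputable optimal constants\\
for Rademacher sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De, Diakonikolas and Servedio showed that Tomaszewski's constant, an infimum over
Rademacher sums of all lengths, can be approximated by an algorithm. We ask which constants
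of this kind can be computed, and give two answers.
\begin{enumerate}
\item They cannot be determined exactly. There is a fixed dimension $d$ in which it is
undecidable, given a polyhedral norm and a rational $c$, whether $\Pr[\|Z\|>1]\ge c$ holds
for every Rademacher sum $Z$ with identity covariance. The best $c$ can nevertheless be
approximated to any accuracy, for every polyhedral norm.
\item In two neighboring settings they cannot even be approximated. The optimal constants
in polynomial inequalities between the tail probabilities of one \emph{real} Rademacher sum
are exactly the nonnegative upper semicomputable numbers. If some coordinates of $Z$ are
cubic forms, then the supremum of $\Pr[Z\in A]$ can be an uncomputable number for a fixed
semialgebraic set $A$.
\end{enumerate}
The main ingredient is a linear inequality between interval probabilities of a Rademacher
sum which fails only when a real parameter encodes an integer.
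\end{abstract}

\section{Introduction}

Sharp inequalities for sums of random signs are easy to state and often take decades to
prove. A typical example is Tomaszewski's conjecture \cite{G86} that
$\Pr[|w\cdot x|\le1]\ge1/2$ for every unit vector $w\in\R^n$, where $x$ is uniform in
$\bits^n$. For each $n$ this is a finite problem. The difficulty is that $n$ is unbounded.

De, Diakonikolas and Servedio \cite{DDS16} pointed out that it is therefore unclear whether
such a constant can be computed, or even approximated. They gave approximation algorithms
for two constants: Tomaszewski's, and the least Fourier weight of a halfspace on levels $0$
and $1$. Since then several constants have been found exactly. Keller and Klein \cite{KK22}
proved Tomaszewski's conjecture. Hollom and Portier \cite{HP23}, following Dvo\v{r}\'ak and
Klein \cite{DK22}, determined $\inf_w\Pr[|w\cdot x|\ge a]$ for every $a$. Xie \cite{Xie26}
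found the best constant in the stability version of Szarek's inequality.

One might hope that these successes come from a general principle, which reduces every
problem of this type to a finite computation. We show that there is no such principle.

\subsection{Background and problem statements}

\noindent{\bf First problem: how much of a projected hypercube fits in a convex body?}
A \emph{Rademacher sum} in $\R^d$ is a random vector $Z=Wx$, where $W$ is a real $d\times n$
matrix and $n$ is arbitrary. It is \emph{isotropic} if the rows of $W$ are orthonormal. So
an isotropic sum is an orthogonal projection of a random hypercube vertex.

\begin{definition}
For $K\subseteq\R^d$, let $\U(K)$ be the supremum of $\Pr[Z\in K]$ over all isotropic
Rademacher sums $Z$ in $\R^d$. Let $\U_n(K)$ be the maximum over sums with at most $n$ terms.
\end{definition}

If $K$ is the unit ball of a norm $\|\cdot\|_K$, then $1-\U(K)$ is the best constant $c$ in
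the inequality
\begin{equation}\label{eq:main}
\Pr[\|Z\|_K>1]\ge c\qquad\text{for every isotropic Rademacher sum $Z$.}
\end{equation}
For $d=1$ this is the strict form of the problem solved in \cite{HP23}. When $K$ is a
polytope, it asks for the largest intersection of halfspaces on the hypercube with prescribed
thresholds and pairwise angles.

\medskip
\noindent{\bf Second problem: relations between the tails of one sum.}
For a unit vector $w$ we write, as in \cite{DDS16}, $\Tin(w,a)=\Pr[|w\cdot x|\le a]$ and
$\Tout(w,a)=\Pr[|w\cdot x|\ge a]$.

\begin{definition}
A \emph{tail polynomial} is a polynomial with rational coefficients in finitely many of the
quantities $\Tin(w,a)$ and $\Tout(w,a)$, $a\in\Q$. Let $F,G$ be tail polynomials that are
nonnegative at every unit vector, with $G$ positive somewhere. The \emph{optimal constant}
of $(F,G)$ is the largest $c$ such that $F(w)\ge c\,G(w)$ for all unit vectors $w$ in all
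dimensions.
\end{definition}

Tomaszewski's constant is the case $F=\Tin(w,1)$, $G=1$.

\subsection{Our results}

\noindent{\bf Exact constants are undecidable.} Our main result concerns the first problem.

\begin{theorem}[Undecidability for polyhedral norms]\label{thm:main}
There is an integer $d$ for which the following problem is undecidable. Given a rational
polytope $K\subset\R^d$ with $K=-K$ and nonempty interior, and a rational number $c$, decide
whether \eqref{eq:main} holds.
\end{theorem}

Each $\U_n(K)$ can be computed exactly (Fact~\ref{fact:tarski}), so a false instance of
\eqref{eq:main} can always be refuted by search. Hence no computable function of $(K,c)$
bounds the length of the shortest counterexample. For the same reason, every sound
recursively axiomatized theory fails to prove some true instance of \eqref{eq:main}.

\medskip
\noindent{\bf Approximation remains possible.} The method of \cite{DDS16} extends to all
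polytopes. By Theorem~\ref{thm:main}, the error term below cannot be removed.

\begin{theorem}[Approximating $\U(K)$]\label{thm:approx}
Let $K\subset\R^d$ be a polytope defined by $J$ linear inequalities, and let $0<\eps<1$. Then
$\U_n(K)\le\U(K)\le\U_n(K)+\eps$ for an explicit $n=\poly(d,J,1/\eps)$. In particular, there
is an algorithm that approximates $\U(K)$ to within $\eps$ for every rational polytope $K$.
\end{theorem}

\noindent{\bf Constants that cannot be approximated.}
A real number $c$ is \emph{upper semicomputable} if the rationals larger than $c$ form a
recursively enumerable set. It is \emph{lower semicomputable} if $-c$ is upper
semicomputable. Both classes contain numbers that no algorithm approximates to arbitrary
prescribed accuracy. For the second problem we identify all possible optimal constants.

\begin{theorem}[One real sum]\label{thm:scalar}
(a) It is undecidable whether a given tail polynomial of degree at most $4$ is nonnegative at
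every unit vector.

(b) A real number is the optimal constant of a pair of tail polynomials if and only if it is
nonnegative and upper semicomputable. Degree $5$ suffices to obtain all of these numbers.
\end{theorem}

Our last result returns to a single probability. An \emph{isotropic chaos of type
$(d_1,d_3)$} is a vector of $d_1$ linear forms and $d_3$ homogeneous multilinear cubic forms
in $x$ that are orthonormal as random variables. For $A\subseteq\R^{d_1+d_3}$, let
$\U^{(3)}(A)$ be the supremum of $\Pr[Z\in A]$ over all such $Z$.

\begin{theorem}[Cubic forms]\label{thm:cubic}
(a) There is a type for which no algorithm, given a real algebraic set $V$ defined over $\Q$,
distinguishes $\U^{(3)}(V)=1$ from $\U^{(3)}(V)\le7/8$.

(b) For every lower semicomputable $\beta\in(0,1]$ there are a type and a semialgebraic set
$A$ defined over $\Q$ with $\U^{(3)}(A)=(7+\beta)/8$.
\end{theorem}

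\subsection{Our techniques for Theorem~\ref{thm:main}: encoding integers in one probability}

We reduce from Hilbert's tenth problem. This strategy goes back to Ioannidis and Ramakrishnan
\cite{IR95}, and to the theorem of Hatami and Norine \cite{HN11} on graph homomorphism
densities. It has since been applied to weighted graphs \cite{BRW22}, trace inequalities
\cite{ABDR23} and additive energies \cite{Li25}. The result closest to ours is due to Debus
and Schabert \cite{DS26}: polynomial inequalities between the even power sums of one real
vector are undecidable. These power sums are multiples of the cumulants of $w\cdot x$, so the
same holds for polynomial inequalities between its moments.

Those proofs multiply the basic quantities together, and the Diophantine equation appears in
the inequality itself. (For graphs, a product of densities is again a density.) In
\eqref{eq:main} there is one probability and the event is convex, so both integrality and
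multiplication need another source. We get both from the isotropy condition.

For integrality we use unit vectors $(g,t,\dots,t)$ with one large entry and $m$ equal small
entries. The largest value of the corresponding sum is followed by a gap of length $2t$. We
reward a sum for attaining this largest value, and penalize it for entering the gap. The
reward is exponentially small in $m$, so it is essential to compare the two probabilities with
no loss. An injection shows that a net gain forces all weights to be at least $t$. The
condition $\|w\|_2=1$ then forces the small weights to equal $t$, so that $t$ encodes an
integer.

For multiplication we force blocks of $W$ to be $8\times8$ orthogonal matrices. Each block
displays a point on a sphere, and linear relations between such points express any polynomial
equation. This is in the spirit of Kempe's universality theorem for linkages. The result is a
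list of convex tests, which we place over different vertices of a cube to form one polytope.

\subsection{Our techniques for Theorems~\ref{thm:approx}, \ref{thm:scalar} and~\ref{thm:cubic}}

Theorem~\ref{thm:approx} uses known tools. They are the critical index \cite{Ser07,DDS16} and
its version for several halfspaces \cite{GOWZ10}. For Theorem~\ref{thm:scalar} we show that
an inequality between two tail probabilities certifies that an atom has mass exactly $2^{-n}$.
Every other probability is then an integer multiple of that mass. For Theorem~\ref{thm:cubic}
we observe that the degree-$1$ part of $(w\cdot x)^3$ is proportional to $w\cdot x$ only when
the nonzero weights have equal magnitude. This is a polynomial identity, so when it fails it
fails with constant probability.

\medskip
\noindent{\bf Discussion.}
Our results concern families of inequalities, and they do not settle any classical instance.
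In particular we do not prove the conjecture of Benjamini, Kalai and Schramm \cite{BKS99} that
the second constant of \cite{DDS16} equals $2/\pi$; Fang and Wang \cite{FW26} have shown that
it exceeds $0.551$. The dimension in Theorem~\ref{thm:main} is large, and we have not tried to
reduce it. We do not know whether \emph{linear} inequalities between the tails of one real sum
are decidable, or whether lower bounds on $\Pr[\|Z\|_K\le1]$ are.

\section{Mathematical Preliminaries}

Polytopes are compact and convex. They may be empty or lower-dimensional. Permuting or negating
the columns of $W$, or deleting zero columns, does not change the law of $Wx$, and we do so
freely.

\subsection{Computability}

\begin{fact}[Davis, Putnam, Robinson and Matiyasevich; see \cite{Mat93}]\label{fact:mrdp}
Every recursively enumerable set of tuples of positive integers is a coordinate projection of
the set of positive integer zeros of an integer polynomial. Consequently there are fixed
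$r,\Delta$ for which it is undecidable whether a given integer polynomial in $r$ variables, of
degree at most $\Delta$, has a zero in positive integers. The same holds for nonnegative
integers.
\end{fact}

By introducing variables for the monomials, one can replace a polynomial equation by a system
of equations of degree at most $2$.

\begin{fact}\label{fact:tarski}
Given $n$ and semialgebraic sets $A_1,\dots,A_k\subseteq\R^d$ defined over $\Q$, one can list
the finitely many vectors $(\Pr[Z\in A_j])_{j\le k}$ that arise from isotropic sums with $n$
terms.
\end{fact}

Indeed, for each way of specifying which points $Wx$ lie in which $A_j$, the existence of $W$
is a first-order sentence over the reals. Such sentences are decidable \cite{Tar51}.

\subsection{Probabilistic Facts}

The next two facts are standard; see \cite{OD14}.

\begin{fact}\label{fact:sz}
A polynomial of degree at most $k$ that is nonzero somewhere on $\bits^n$ is nonzero with
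probability at least $2^{-k}$.
\end{fact}

\begin{fact}[Berry--Esseen]\label{fact:be}
If $\|w\|_2=1$ and $\|w\|_\infty\le\tau$, then $w\cdot x$ lies in any given interval of length
$\lambda$ with probability at most $\lambda+2\tau$.
\end{fact}

A sharp form of the following fact is in \cite{DK22}. Any positive constant suffices for us.

\begin{fact}\label{fact:dict}
If a unit vector $w$ has at least two nonzero entries, then $\Pr[|w\cdot x|>1]\ge1/324$.
\end{fact}

\begin{proof}
The function $q=(w\cdot x)^2-1$ is nonzero, has degree $2$, and has mean zero. Bonami's
inequality \cite{OD14} gives $\E q^4\le81(\E q^2)^2$, and H\"older's inequality then gives
$\E|q|\ge\|q\|_2/9$. On the other hand, $\E|q|=2\E\max(q,0)\le2\|q\|_2\Pr[q>0]^{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Undecidability for polyhedral norms}

The proof has four steps. Throughout, $\alpha=1/100$.

\subsection{Step 1: An inequality that detects integers}

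For $t\in[0,2\alpha]$ define the affine functions
\[
g=g(t)=1-\alpha t,\qquad B=B(t)=2\alpha-\alpha^2t,\qquad \Lambda=\Lambda(t)=g+B.
\]
They satisfy $0<B\le1/50$, $g>0.99$ and
\begin{equation}\label{eq:norm}
g^2+tB=1.
\end{equation}
Call $t$ \emph{integral} if $B=mt$ for a positive integer $m$. Equivalently, $t$ equals
$t^{(m)}=2\alpha/(m+\alpha^2)$. Let
\[
A_1(t)=\{\Lambda\},\qquad A_2(t)=[\,g-B,\ \Lambda-2t\,],\qquad A_3(t)=[\,-\Lambda,\ B-g\,].
\]
The set $A_2(t)$ is empty when $t>B$. For each $k$, the set
$\{(t,y):0\le t\le2\alpha,\ y\in A_k(t)\}$ is a rational polytope. For a unit vector $w$ put
\[
s_t(w)=\sum_{k=1}^3\Pr[w\cdot x\in A_k(t)],\qquad p_t(w)=\Pr[w\cdot x=\Lambda(t)].
\]

\begin{lemma}\label{lem:integer}
Let $t\in[0,2\alpha]$.
\begin{enumerate}
\item[(i)] If $t$ is integral, then $s_t(w)\le1$ for all unit vectors $w$, and some unit vector
has $s_t(w)=1$ and $p_t(w)>0$.
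\item[(ii)] If $t$ is not integral, then $s_t(w)+p_t(w)\le1$ for all unit vectors $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=A_1(t)\cup A_2(t)\cup A_3(t)$, $v=\Pr[w\cdot x\notin A]$ and $p=p_t(w)$. For $t>0$ the
three sets are disjoint, so $s_t(w)=1-v$. For $t=0$ their only overlap is the point $\Lambda$,
so $s_0(w)=1-v+p$.

For (i) we have $t=t^{(m)}>0$, so $s_t\le1$. Take $w=(g,t,\dots,t)$ with $m$ copies of $t$. This
is a unit vector by \eqref{eq:norm}. The values of $w\cdot x$ are $\pm g+B-2kt$ for
$0\le k\le m$. They all lie in $A$, and one of them is $\Lambda$.

For (ii) we must show that $v\ge p$ if $t>0$, and that $v\ge2p$ if $t=0$. We may assume that
$p>0$ and $w_1\ge\dots\ge w_n>0$.

\smallskip
\noindent{\bf [Case I: some $w_i$ lies in $(0,t)\cup(B,g)$.]}
Flip $x_i$ at a point where $w\cdot x=\Lambda$. The new value is $\Lambda\pm2w_i$. The value
$\Lambda+2w_i$ exceeds $\max A$. The value $\Lambda-2w_i$ lies in $(\Lambda-2t,\Lambda)$ or in
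$(B-g,g-B)$, and both intervals miss $A$. Flipping is a bijection, so $v\ge p$. If $t=0$, then
$A=-A$, and the same argument applies to the points where $w\cdot x=-\Lambda$. This gives
$v\ge2p$.

\smallskip
\noindent{\bf [Case II: $w_1\le B$.]}
The set $A$ is covered by two intervals of length $2B$. Fact~\ref{fact:be} gives
$p\le1-v\le8B<1/3$, so $v\ge2p$.

\smallskip
\noindent{\bf [Case III: $w_1\ge g$, and $w_i\ge t$ for all $i$.]}
Since $p>0$, we have $\sum_iw_i\ge\Lambda$. The function $y^2-ty$ is strictly increasing for
$y\ge g$. Therefore
\[
1=\sum_iw_i^2\ \ge\ w_1^2+t\sum_{i>1}w_i\ \ge\ w_1^2+t(\Lambda-w_1)\ \ge\ g^2+tB=1,
\]
and equality holds throughout. If $t>0$, then $w_1=g$, all other weights equal $t$, and
$(n-1)t=B$. So $t$ is integral, contrary to assumption. If $t=0$, then $w=(1)$, which
contradicts $\sum_iw_i\ge\Lambda>1$. Thus this case does not occur.
\end{proof}

\subsection{Step 2: Displaying a zero of a polynomial}

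Next we make the sum itself choose the parameters $t$, subject to a polynomial equation.

\begin{lemma}\label{lem:head}
Let $P$ be a rational polynomial in $r$ variables of degree at most $\Delta'$. There is an
integer $L\ge1$, depending only on $r$ and $\Delta'$, for which one can construct pairwise
disjoint rational polytopes $Q_\pi\subseteq[-4,4]^{8L}$ indexed by $\pi\in\bits^{8L}$, an index
$\pi^*$, and rational linear forms $t_1,\dots,t_r$ on $\R^{8L}$ with the following properties.
Put $Q=\bigcup_\pi Q_\pi$ and $\delta=2^{-8L}$.
\begin{enumerate}
\item[(i)] Let $H=Wx$ be an isotropic sum in $\R^{8L}$ with $\Pr[H\notin Q]<\delta/2$. Then $W$
has exactly $8L$ nonzero columns. Exactly one setting of the corresponding signs puts $H$ in
$Q_{\pi^*}$. At that setting, $t=(t_j(H))_{j\le r}$ lies in $[0,2\alpha]^r$ and satisfies
$P(t)=0$. We say that $H$ \emph{displays} $t$.
\item[(ii)] Every zero of $P$ in $[0,2\alpha]^r$ is displayed by an isotropic sum $H$ with
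$\Pr[H\in Q]=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We divide the coordinates into $L$ \emph{blocks}. Each block has four \emph{tag} coordinates
and four \emph{free} coordinates.

\smallskip
\noindent{\bf One block.} Let $(a_j,b_j)$, $j=1,\dots,4$, be the unit vectors
\[
(3/5,4/5),\quad(5/13,12/13),\quad(8/17,15/17),\quad(7/25,24/25).
\]
For $\xi\in\R^8$ define $T(\xi),N(\xi)\in\R^4$ by
\[
T_j(\xi)=a_j\xi_{2j-1}+b_j\xi_{2j},\qquad N_j(\xi)=b_j\xi_{2j-1}-a_j\xi_{2j}.
\]
The map $(T,N)$ is orthogonal, and $T$ is injective on $\bits^8$. Let $\xi^0=(1,\dots,1)$ and
$\xi^1=(-1,-1,1,\dots,1)$. The vectors $\nu=N(\xi^0)$ and $\nu'=N(\xi^1)$ are rational and not
parallel. The rows of
\[
R=\kappa\begin{pmatrix}
-\nu_2&\nu_1&-\nu_4&\nu_3\\ -\nu_3&\nu_4&\nu_1&-\nu_2\\ -\nu_4&-\nu_3&\nu_2&\nu_1
\end{pmatrix}
\]
have equal length, and are orthogonal to each other and to $\nu$. As $O$ ranges over the
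orthogonal $4\times4$ matrices with $O\nu=\nu$, the point $RO\nu'$ therefore ranges over a whole
sphere in $\R^3$ centered at the origin. Fix the positive integer $\kappa$ so that the radius
$\rho$ of this sphere is at least $1$.

\smallskip
\noindent{\bf From spheres to polynomials.}
We construct a system $\mathcal C$ of rational linear equations and weak inequalities in
$u^1,\dots,u^L\in\R^3$. Let $t_j$ be the first coordinate of $u^j$ for $j\le r$, and require
$0\le t_j\le2\alpha$.

Using $4yy'=(y+y')^2-(y-y')^2$, compute all monomials in $t$ of degree at most $\Delta'$ by a
sequence of rational affine operations and \emph{squarings} $z=y^2/2$. By rescaling, we may
assume that each squared quantity satisfies $|y|\le1/2$ on $[0,2\alpha]^r$. For each squaring
take two new points $u,u'$, define $z=u'_2-1/2$, and impose the linear equations
\[
u=(y,\ 1/2-z,\ u'_3),\qquad u'_1=0.
\]
Here $y$ is an affine form in $t$ and the earlier $z$'s. Under these equations,
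$\|u\|_2=\|u'\|_2$ holds exactly when $z=y^2/2$. In that case $0\le z\le1/8$, so $u'_3$ can be
chosen to make both norms equal to $\rho$. Finally, add the equation $P(t)=0$, which is now
linear.

The solutions of $\mathcal C$ in which every $u^l$ has norm $\rho$ give exactly the zeros $t$ of
$P$ in $[0,2\alpha]^r$. The number $L$ of points depends only on $r$ and $\Delta'$.

\smallskip
\noindent{\bf The polytopes.}
Write $\pi=(\pi^1,\dots,\pi^L)$ with $\pi^l\in\bits^8$, and let $\pi^*=(\xi^1,\dots,\xi^1)$. For
a point of $\R^{8L}$, let $u^l$ be the image under $R$ of the free coordinates of block $l$. This
also defines the forms $t_j$. Let $Q_\pi$ consist of the points of $[-4,4]^{8L}$ such that:
\begin{enumerate}
\item[(1)] for every $l$, the tag coordinates of block $l$ equal $T(\pi^l)$;
\item[(2)] for every $l$ with $\pi^l=\xi^0$, the free coordinates of block $l$ equal $\nu$;
\item[(3)] if $\pi=\pi^*$, then $(u^1,\dots,u^L)$ satisfies $\mathcal C$.
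\end{enumerate}
These polytopes are disjoint because $T$ is injective on $\bits^8$.

\smallskip
\noindent{\bf Proof of (i).}
Note that $\delta/2\le2^{-9}$. Let $w$ be the row of $W$ for the $j$-th tag of some block. With
probability more than $15/16$, the sum $w\cdot x$ takes one of the four values $\pm a_j\pm b_j$.
By Fact~\ref{fact:sz} with $k=4$, it always does.

A sum with $k$ nonzero weights takes at least $k+1$ values. For $k=3$ it takes exactly four only
if all weights are $\pm1/\sqrt3$, and then its values are irrational. For $k=1$ its values are
$\pm1$, which are not allowed. So $w$ has two nonzero entries, and their magnitudes must be $a_j$
and $b_j$.

Two tag rows in the same block are orthogonal. Their supports cannot share exactly one column.
Nor can they coincide, since orthogonal unit vectors in the plane have the same pair of
magnitudes. Hence the four supports are disjoint. After negating columns, the tags of the block
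equal $T(\xi)$, where $\xi$ lists eight of the signs $x_i$.

Condition on $\xi=\xi^0$, an event of probability $2^{-8}$. If a free row of the block had a
nonzero entry outside these eight columns, then (2) would fail with conditional probability at
least $1/2$. This is impossible. So the free rows are supported on the same eight columns. By
orthonormality the free coordinates equal $ON(\xi)$ for an orthogonal matrix $O$, and (2) forces
$O\nu=\nu$.

The eight rows of the block span all vectors supported on its eight columns, so every other row
of $W$ vanishes there. Different blocks therefore use disjoint columns, and there are $8L$
nonzero columns in all. Exactly one setting of these signs produces the tags of $\pi^*$. It has
probability $\delta$, so it must satisfy (3). At that setting each $u^l$ has the form $RO\nu'$,
and so has norm $\rho$. Hence $t\in[0,2\alpha]^r$ and $P(t)=0$.

\smallskip
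\noindent{\bf Proof of (ii).}
Extend $t$ to a solution of $\mathcal C$ with all norms equal to $\rho$. Choose orthogonal
matrices $O_l$ with $O_l\nu=\nu$ and $RO_l\nu'=u^l$. Let block $l$ be $(T(\xi),O_lN(\xi))$, on
eight signs of its own. This sum is isotropic, it always satisfies (1)--(3), and its coordinates
are at most $\sqrt8<4$ in magnitude.
\end{proof}

\subsection{Step 3: A list of convex tests}

Fix $r$ and $\Delta$ as in Fact~\ref{fact:mrdp}. Let $D$ be an integer polynomial in $r$
variables of degree at most $\Delta$, and define the polynomial
\[
P(t)=(t_1\cdots t_r)^\Delta\,D\big(B(t_1)/t_1,\dots,B(t_r)/t_r\big).
\]
If $t_j=t^{(m_j)}$ for every $j$, then $P(t)=0$ if and only if $D(m)=0$. Apply
Lemma~\ref{lem:head} to $P$, with $\Delta'=r\Delta$.

Let $d_0=8L+r$. Write points of $\R^{d_0}$ as $(H,y)$ with $y\in\R^r$, and let
$\mathcal B=[-4,4]^{d_0}$. Put $M=2(3r+1)/\delta$. Our list $P_1,\dots,P_I$ consists of the
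following rational polytopes, each intersected with $\mathcal B$:
\begin{itemize}
\item $M$ copies of $\{H\in Q_\pi\}$, for every $\pi$;
\item the set $\{H\in Q_{\pi^*},\ y_j\in A_k(t_j(H))\}$, for every $j\le r$ and $k\le3$;
\item the set $\{H\in Q_{\pi^*},\ y_j=\Lambda(t_j(H))\text{ for all }j\le r\}$.
\end{itemize}
Define $\score(Y)=\sum_{i\le I}\Pr[Y\in P_i]$ and $c_0=M+r\delta$.

\begin{lemma}\label{lem:list}
If $D$ has no zero in positive integers, then $\score(Y)\le c_0$ for every isotropic sum $Y$ in
$\R^{d_0}$. If it has one, then $\score(Y)>c_0$ for some isotropic sum $Y$ that always lies in
$\mathcal B$.
\end{lemma}

\begin{proof}
Suppose that $D$ has no such zero, and write $Y=(H,w^1\cdot x,\dots,w^r\cdot x)$. If
$\Pr[H\notin Q]\ge\delta/2$, then $\score(Y)\le M(1-\delta/2)+3r+1=M$.

Otherwise $H$ displays a zero $t$ of $P$. The rows of $H$ span all vectors supported on its $8L$
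columns. So every $w^j$ vanishes on those columns, and $(w^j\cdot x)_{j\le r}$ is independent of
$H$. Consequently
\[
\score(Y)\le M+\delta\Big(\sum_{j=1}^rs_{t_j}(w^j)+\min_{j\le r}p_{t_j}(w^j)\Big).
\]
Since $P(t)=0$, some $t_j$ is not integral. By Lemma~\ref{lem:integer}, this index has
$s_{t_j}(w^j)+p_{t_j}(w^j)\le1$, and every other term of the sum is at most $1$. Hence
$\score(Y)\le c_0$.

Now suppose that $D(m)=0$, and let $t_j=t^{(m_j)}$. Take $H$ from Lemma~\ref{lem:head}(ii) and
each $w^j$ from Lemma~\ref{lem:integer}(i), all on disjoint sets of signs. Then $Y$ is isotropic
and always lies in $\mathcal B$. Its score is $c_0+\delta\prod_jp_{t_j}(w^j)>c_0$.
\end{proof}

\subsection{Step 4: One symmetric polytope}

Let $k$ be the least integer with $2^{k-1}\ge324I$. Choose $I$ vertices $h\in\bits^k$ with
$h_1=1$, and let the sets $K_h$ at these vertices be $P_1,\dots,P_I$. Let $K_h=\mathcal B$ at the
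other vertices with $h_1=1$, and put $K_{-h}=-K_h$. Define
\[
K=\operatorname{conv}\bigcup_{h\in\bits^k}\big(\{h\}\times K_h\big)\subset\R^{k+d_0},
\qquad c=\frac{I-c_0}{2^{k-1}}\le\frac1{324}.
\]
This is a symmetric rational polytope, computable from $D$. Its dimension $d=k+d_0$ depends only
on $r$ and $\Delta$. More than half of the vertices $h$ have $K_h=\mathcal B$. They do not lie in
one hyperplane, so $K$ has nonempty interior. Each $h$ is an extreme point of $[-1,1]^k$, so the
section of $K$ over $h$ is exactly $K_h$.

Let $Z$ be an isotropic sum in $\R^d$. If one of its first $k$ rows has two nonzero entries, then
Fact~\ref{fact:dict} gives $\Pr[Z\notin K]\ge1/324\ge c$. Otherwise, orthonormality shows that
$Z=(h,Y)$, where $h$ is uniform in $\bits^k$ and $Y$ is an independent isotropic sum. Since $Y$
and $-Y$ have the same law,
\[
\Pr[Z\notin K]=\frac{I-\score(Y)+(2^{k-1}-I)\Pr[Y\notin\mathcal B]}{2^{k-1}}.
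\]
By Lemma~\ref{lem:list}, this is always at least $c$ if $D$ has no zero in positive integers, and
it is less than $c$ for some $Y$ if $D$ has one. So \eqref{eq:main} holds if and only if $D$ has
no such zero. Theorem~\ref{thm:main} follows from Fact~\ref{fact:mrdp}.\qed

\section{Proof of Theorem~\ref{thm:approx}: An approximation algorithm for $\U(K)$}

Write $K=\{z:f_l\cdot z\le b_l\text{ for }l\le J\}$. Let $Z=\sum_ix_iv_i$ be isotropic, and put
$a_{li}=f_l\cdot v_i$. We use parameters $\tau\in(0,1)$ and $q\in\mathbb N$, chosen at the end.
Let $e$ be the least integer with $(1-\tau^2)^{e/2}\le\tau/3$.

\smallskip
\noindent{\bf The head.}
Start with $H=\emptyset$, and write $\sigma_l^2=\sum_{i\notin H}a_{li}^2$ for the current $H$.
While some $l$ has been charged fewer than $2qe$ times and has $|a_{li}|>\tau\sigma_l$ for some
$i\notin H$, add that $i$ to $H$ and charge $l$. At the end $|H|\le2qeJ$. Call $l$
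\emph{saturated} if it was charged $2qe$ times.

\smallskip
\noindent{\bf The new tail.}
Let $\Sigma=\sum_{i\notin H}v_iv_i^{\mathsf T}$ and $m=\lceil\tau^{-2}\rceil$. Replace the vectors
outside $H$ by $m$ copies of each column of $\Sigma^{1/2}/\sqrt m$. This gives an isotropic sum
$Z'$ with at most $2qeJ+dm$ terms. In each direction $f_l$, the new tail has variance $\sigma_l^2$
and weights of magnitude at most $\tau\sigma_l$. Constraints with $\sigma_l=0$ are unaffected.

\smallskip
\noindent{\bf [Case I: saturated constraints.]}
Each charge multiplies $\sigma_l$ by at most $\sqrt{1-\tau^2}$. Let $c_1,\dots,c_q$ be the
magnitudes $|a_{li}|$ selected at charges $1,1+e,\dots,1+(q-1)e$. Then $c_{j+1}\le c_j/3$, and the
final value of $\sigma_l$ is less than $3^{-q-1}c_q$. The $2^q$ signed sums of the $c_j$ are at
least $c_q$ apart. So $\sum_{i\in H}a_{li}x_i$ is within $3^q\sigma_l$ of $b_l$ with probability at
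most $2^{-q}$. By Chebyshev's inequality, either tail exceeds $3^q\sigma_l$ in magnitude with
probability at most $9^{-q}$. Deleting the tail from all saturated constraints therefore changes
each of $\Pr[Z\in K]$ and $\Pr[Z'\in K]$ by at most $J2^{1-q}$.

\smallskip
\noindent{\bf [Case II: the remaining constraints.]}
Fix the signs in $H$, and divide each remaining constraint by $\sigma_l>0$. We must compare the
probabilities that two Rademacher sums lie in a set $\{y:y_l\le\theta_l\text{ for all }l\}$. The two
sums have the same covariance. All their coordinates have variance $1$ and weights of magnitude at
most $\tau$.

Bound the indicator of this set above and below by products of smooth steps of width $\eta$. Their
third partial derivatives are $O(\eta^{-3})$. Replace the signs by Gaussians one at a time. By
Taylor's theorem, this changes the expectation of either product by $O(J^3\tau/\eta^3)$. Both sums
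lead to the same Gaussian vector, for which the two products differ in expectation by $O(J\eta)$.

\smallskip
Altogether $|\Pr[Z\in K]-\Pr[Z'\in K]|=O(J2^{-q}+J\eta+J^3\tau/\eta^3)$. This is at most $\eps$ for
suitable $q=O(\log(2J/\eps))$, $\eta=\Theta(\eps/J)$ and $\tau=\Theta(\eps\eta^3/J^3)$. The
algorithm outputs $\U_n(K)$ for $n=2qeJ+dm$, using Fact~\ref{fact:tarski}.\qed

\section{Proof of Theorem~\ref{thm:scalar}: The optimal constants for one real sum}

For a unit vector $w$ put $u=\Pr[w\cdot x=7/5]$ and $v=\Pr[w\cdot x>7/5]$. Given $r$, let
$\eta=3^{-r-1}/100$, and for $j\le r$ put
\[
H_j=3^j\eta,\qquad p_j=\Pr\big[\,7/5-2H_j\le w\cdot x\le7/5-2H_j+2\eta\,\big].
\]
By the symmetry of $w\cdot x$, all of $u,v,p_1,\dots,p_r$ are tail polynomials of degree $1$.

\begin{lemma}\label{lem:atom}
If $10v<u^2$, then every $p_j/u$ is an integer.
\end{lemma}

\begin{proof}
We may assume that all $n$ weights are positive. If $v=0$, then $7/5$ is the maximum of
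$w\cdot x$. So $u=2^{-n}$ and the claim follows.

Suppose that $v>0$. Then $2^{-n}\le v<u^2$. A uniform point of $\{x:w\cdot x=7/5\}$ therefore has
entropy $n+\log_2u>n/2$. One of its coordinates has entropy more than $1/2$, and so equals $-1$ with
probability more than $1/10$. Changing that coordinate from $-1$ to $1$ increases $w\cdot x$. Hence
$v\ge u/10\ge u^2/10$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:realize}
For all nonnegative integers $m_1,\dots,m_r$ there is a unit vector with $v=0$, $u>0$ and
$p_j=m_ju$ for all $j$.
\end{lemma}

\begin{proof}
Choose $k$ with $2^k\ge\sum_j(m_j+1)$, and let $\gamma=\eta/2^k$. Take the weights
$h_j=H_j-(m_j-1)\gamma$ for $j\le r$, and $\gamma,2\gamma,\dots,2^{k-1}\gamma$. They are positive.
Their sum $\sigma$ is at most $1/100$, and the sum $\sigma'$ of their squares is at most $\sigma^2$.
Add two weights $c_1,c_2$ with
\[
c_1+c_2=7/5-\sigma,\qquad c_1^2+c_2^2=1-\sigma'.
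\]
These equations give $(c_1-c_2)^2=2(1-\sigma')-(7/5-\sigma)^2\in(0,0.07)$. So $c_1,c_2$ are real and
exceed $1/2$. We now have a unit vector whose entries sum to $7/5$. Thus $v=0$ and $u=2^{-n}$.

The ratio $p_j/u$ counts the subsets of weights whose sum lies in $[H_j-\eta,H_j]$. Such a subset
contains neither $c_1$ nor $c_2$. Suppose that it contains exactly the $h_i$ with $i\in S$, and let
$H_S=\sum_{i\in S}H_i$. Then its sum lies in $[H_S-\eta,H_S+2\eta)$. The numbers $H_S$ are distinct
multiples of $3\eta$, so $S=\{j\}$. The remaining candidates have sums $h_j+i\gamma$ with
$0\le i<2^k$, and exactly those with $i<m_j$ qualify.
\end{proof}

Consider a system of integer equations of degree at most $2$ in nonnegative integers
$m_1,\dots,m_r$. Write it as $q_k(m,1)=0$ for all $k$, where the $q_k$ are quadratic forms with
integer coefficients. Define the nonnegative tail polynomial
\[
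\Phi=10v+\sum_kq_k(p_1,\dots,p_r,u)^2.
\]
If $\Phi<u^4$, then Lemma~\ref{lem:atom} shows that $m=p/u$ is an integer vector. Moreover
$\sum_kq_k(m,1)^2<1$, so $m$ is a solution. Conversely, by Lemma~\ref{lem:realize}, every solution
equals $p/u$ for some unit vector with $\Phi=0<u$. So $\Phi-u^4$ is nonnegative everywhere if and
only if the system has no solution. With Fact~\ref{fact:mrdp}, this proves (a).

For (b), let $c\ge0$ be upper semicomputable. By Fact~\ref{fact:mrdp} we can choose the system so
that its solutions project onto $\{(m_1,m_2):m_2\ge1,\ m_1/m_2>c\}$. Fix an integer $C\ge c$ and let
\[
F=p_1u^4+Cp_2\Phi,\qquad G=p_2u^4.
\]
If $\Phi\ge u^4$, then $F\ge CG\ge cG$. If $\Phi<u^4$, then $p_1>cp_2$, and again $F\ge cG$. Every
solution gives a unit vector with $G>0$ and $F/G=m_1/m_2$. So the optimal constant is $c$.

Conversely, the optimal constant of any pair $(F,G)$ is the infimum of $F/G$ over unit vectors with
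$G>0$. By Fact~\ref{fact:tarski}, these ratios form a recursively enumerable set of nonnegative
rationals. Their infimum is therefore nonnegative and upper semicomputable.\qed

\section{Proof of Theorem~\ref{thm:cubic}: Uncomputability for cubic forms}

We use two identities. The first supplies real parameters and the second supplies integers.

\begin{lemma}\label{lem:circle}
Let $y,y'$ be orthonormal linear forms with $y^2+y'^2=2$ on the whole hypercube. Then
$\phi(y,y')=\frac14\operatorname{Re}(y+\mathrm iy')^4$ is constant. Every constant in $[-1,1]$ occurs.
\end{lemma}

\begin{proof}
Write $y+\mathrm iy'=\sum_k\zeta_kx_k$. The identity says that the $\zeta_k$ are pairwise orthogonal
vectors in the plane. By isotropy exactly two are nonzero, and both have length $1$. So, after
relabeling, $y+\mathrm iy'=\zeta(x_1\pm\mathrm ix_2)$ with $|\zeta|=1$. Its fourth power is
$-4\zeta^4$. Every $\zeta$ on the unit circle is possible.
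\end{proof}

\begin{lemma}\label{lem:cube}
Let $\ell=w\cdot x$, where $w$ is a unit vector with $m$ nonzero entries, and let $t\in\R$. Then
$\ell^3-(3-2t)\ell$ is a homogeneous multilinear cubic (possibly zero) on the hypercube if and only
if $t=1/m$ and all nonzero entries are $\pm1/\sqrt m$. The $L^2$ norm of this cubic is at most
$\sqrt6$.
\end{lemma}

\begin{proof}
On the hypercube,
\[
\ell^3=6\sum_{i<j<k}w_iw_jw_k\,x_ix_jx_k+\sum_i(3-2w_i^2)w_ix_i.
\]
The linear part equals $(3-2t)\ell$ exactly when $w_i^2=t$ for all nonzero $w_i$. The cubic part has
squared norm $36\sum_{i<j<k}w_i^2w_j^2w_k^2\le6$.
\end{proof}

Let $D$ be an integer polynomial in $r$ variables of degree at most $\Delta$. For each $j\le r$ use
five linear coordinates $y_j,y_j',z_j,z_j',\ell_j$ and one cubic coordinate $q_j$. Write
$t_j=\phi(y_j,y_j')$ and $s_j=\phi(z_j,z_j')$. Let $V$ be defined by
\begin{align}
y_j^2+y_j'^2=z_j^2+z_j'^2&=2&&(j\le r),\label{eq:v1}\\
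\ell_j^3-(3-2t_j)\ell_j&=3s_jq_j&&(j\le r),\label{eq:v2}\\
(t_1\cdots t_r)^\Delta D(1/t_1,\dots,1/t_r)&=0.\label{eq:v3}
\end{align}

Suppose that an isotropic chaos of type $(5r,r)$ lies in $V$ with probability more than $7/8$. By
Fact~\ref{fact:sz}, the equations \eqref{eq:v1} hold everywhere. By Lemma~\ref{lem:circle}, all $t_j$
and $s_j$ are then constant. So the equations \eqref{eq:v2} have degree at most $3$ in $x$, and they
too hold everywhere. Lemma~\ref{lem:cube} gives $t_j=1/m_j$, where $m_j$ is the number of nonzero
weights of $\ell_j$. Equation \eqref{eq:v3} gives $D(m)=0$.

Conversely, let $m$ be a zero of $D$ in positive integers. Let $\ell_j$ have $m_j$ equal weights, and
put $t_j=1/m_j$. Write the cubic part of $\ell_j^3$ as $3s_jq_j$, with $\|q_j\|_2=1$ and
$s_j\in[0,1]$. If that part is zero, let $q_j$ be a product of three new signs. Realize $t_j$ and
$s_j$ by Lemma~\ref{lem:circle}. Use disjoint sets of signs for the different pairs and for the
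different $\ell_j$. The resulting chaos is isotropic and always lies in $V$. With
Fact~\ref{fact:mrdp}, this proves (a).

For (b), let $b(m_1,m_2)$ be the probability of at least $m_2$ heads in $m_1$ fair coin tosses. These
values are dense in $[0,1]$. Since $\beta$ is lower semicomputable, the pairs of positive integers
with $b(m_1,m_2)<\beta$ form a recursively enumerable set. Choose $D$ so that its positive integer
zeros project onto this set.

Add three linear coordinates $e_1,e_2,e_3$. Let $A$ be defined by \eqref{eq:v1}--\eqref{eq:v3}, by
$t_1,t_2>0$, by $e_1^2=e_2^2=e_3^2=1$, and by the condition
\[
e_1=e_2=e_3=1\quad\Longrightarrow\quad\ell_1\ge(2/t_2-1/t_1)\sqrt{t_1}.
\]
Suppose that $\Pr[Z\in A]>7/8$. As before, all the equations hold everywhere and determine a zero $m$
of $D$. The $e_k$ are then, up to sign, three distinct $x_i$. By orthogonality they do not occur in
$\ell_1$. Since $\ell_1$ is a normalized sum of $m_1$ signs,
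\[
\Pr[Z\in A]=\frac78+\frac{b(m_1,m_2)}8.
\]
The construction above, with three new signs for the $e_k$, attains this value for every zero $m$.
The supremum of $b(m_1,m_2)$ over these zeros is $\beta$. Hence $\U^{(3)}(A)=(7+\beta)/8$.\qed

\end{document}
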